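\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{tikz}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\mpmd}{\textsf{MPMD}}
\newcommand{\OPT}{\mathit{OPT}}

\title{A Short Proof of Logarithmic Competitiveness\\ for Matching with Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Min-cost Perfect Matching with Delays (\mpmd), $m$ requests appear over time in a metric space. An online algorithm has to pair them up, paying for the distance within each pair and for the time that each request waits.

Dufay and Wattenhofer gave a deterministic $\mathcal{O}(\log^5 m)$-competitive algorithm that knows neither the metric space nor $m$. Ahmadian et al.\ and, independently, Kuo have since lowered the ratio to $\mathcal{O}(\log m)$. Each of these analyses tracks a structure that evolves during the execution.

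We obtain the ratio $10(\lceil\log m\rceil+4)$ with a different algorithm and a short static proof. The algorithm solves an offline problem in each of a fixed family of time windows and follows the paths formed by the solutions. The proof needs only a degree count, the triangle inequality and geometric sums.
\end{abstract}

\section{Introduction}

A game server receives players over time and must find an opponent for each of them. Pairing a player at once may produce a lopsided game, while holding out for a better opponent keeps the player waiting. Emek, Kutten and Wattenhofer \cite{EKW16} modeled this choice as Min-cost Perfect Matching with Delays (\mpmd). The players are $m$ requests in a metric space, and a pair costs the distance between its requests plus their two waiting times.

Suppose that the algorithm must be deterministic and is not told the metric space. For several years only polynomial competitive ratios were known: $\mathcal{O}(m^{2.46})$ \cite{BKS17}, then $\mathcal{O}(m)$ \cite{BKLS18}, then $\mathcal{O}(m^{0.59})$ \cite{AJ20}. Dufay and Wattenhofer \cite{DW26} proved the first polylogarithmic ratio, $(80+o(1))\log^5 m$. Two recent papers \cite{ACKPZ26,Kuo26} reach $\mathcal{O}(\log m)$, close to the lower bound $\Omega(\log m/\log\log m)$ of Ashlagi et al.\ \cite{Ash17}.

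\subsection{Our contribution}

We give a simpler proof of the theorem of Dufay and Wattenhofer, in its stronger logarithmic form. \Cref{thm:main} shows that a deterministic algorithm, with no advance knowledge of the metric space or of $m$, has competitiveness $10(\lceil\log m\rceil+4)$. Logarithms are in base $2$. The order $\log m$ is due to \cite{ACKPZ26,Kuo26}; what is new is the algorithm and its analysis.

The simplification comes from the fact that our auxiliary matchings depend neither on each other nor on earlier decisions of the algorithm. The whole execution is therefore described by one graph, in which every vertex has degree two. There is no invariant to maintain, no dual solution, and no charging over time. The proof consists of three short lemmas and a sum, and it relies on no outside result.

\subsection{Related Work}

For a known metric space with $n$ points, randomized tree embeddings give the ratio $\mathcal{O}(\log n)$ \cite{ACK17}, improving on \cite{EKW16}. For unknown metric spaces, we know of three earlier proofs of a polylogarithmic ratio.

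Dufay and Wattenhofer \cite{DW26} group requests into ranked components and match greedily inside each of them. They control the components through two kinds of merges and a pruning step. Ahmadian, Chawla, Kumar, Purohit and Zhang \cite{ACKPZ26} obtain their components by slowly growing a dual solution of the odd-cut linear program. Their main step charges the pending requests of a given age to recent dual growth, and integrating over times and ages gives the ratio $\frac{40}{\ln 2}(1+3\ln m)$.

The closest work is that of Kuo \cite{Kuo26}, who builds on Raghvendra's robust matching algorithm \cite{Rag16} and obtains the ratio $28+24\ln(m/2)$. Kuo maintains one auxiliary matching and augments it when a request has waited long enough to pay for an augmenting path. An amortization over the augmentations reduces the total cost to the waiting cost. At every instant, the waiting cost is then charged to optimal edges along alternating paths, with two cases according to whether the far end has arrived. Finally, a bound on the ages of the requests along these paths allows the charge to each edge to be integrated over time. Our proof needs none of these steps. Like Kuo's algorithm for \mpmd, and unlike those of \cite{DW26,ACKPZ26}, ours computes exact offline matchings.

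Several of our ingredients have earlier sources. Matching the two ends of an alternating path between offline solutions goes back to online bipartite matching \cite{KP93,KMV94}. Gupta, Krishnaswamy and Sandeep \cite{GKS20} combine that idea with batches of dyadic sizes, for matching with recourse. Letting a point pay its distance to the boundary of its cell is used in divide-and-conquer algorithms for geometric matching \cite{GRS23}. Our way of chaining matchings is a form of the involution principle of Garsia and Milne \cite{GM81}. The last step, in which only the scales between $\OPT/m$ and $\OPT$ matter, is standard and has counterparts in \cite{ACKPZ26,Kuo26}.

\subsection{Algorithm overview}

\textbf{Solving windows offline}: For each integer $j$, we cut the time axis at the odd multiples of $2^j$, which we call walls. When the window between two consecutive walls ends, we match its requests optimally, allowing any request to pay its distance to a wall instead. Together, these solutions form a partial matching $M_j$ that costs at most the offline optimum $\OPT$.

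\textbf{Linking the levels}: The matchings $M_j$ may contradict each other. To reconcile them, picture them as a stack of screens, and send a token upward from each request. The token passes through a screen if its current request is single there. Otherwise, it jumps to the partner of that request and reverses direction. It eventually falls out of the stack at another request, and we match these two requests.

\textbf{Paying for the delay}: A token that climbs high has to wait for long windows to end. However, the walls of levels $j$ and $j+1$ are at least $2^j$ apart. A token that passes both screens has therefore used a part of $M_j$ and $M_{j+1}$ that costs at least $2^j$, and this pays for the wait. This is the reason for using only \emph{odd} multiples as walls.

\section{Preliminaries}

\subsection{Metric Space}\label{sec:metric}

Let $(S,g)$ be a metric space. The input has an even number $m\ge2$ of requests, and request $u$ is revealed at time $t(u)\ge0$ with a position $x(u)\in S$. The algorithm sees only the distances between revealed requests. It must match every request, irrevocably. Matching $u$ and $v$ at a time $T\ge\max(t(u),t(v))$ costs
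\[
g(x(u),x(v))+(T-t(u))+(T-t(v)).
\]
Let $\OPT$ be the least total cost achievable with full knowledge of the input. An algorithm has competitiveness $\rho$ if it pays at most $\rho\cdot\OPT$ on every input.

As in \cite{BKS17,AJ20,DW26}, we use the time-augmented distance
\[
d(u,v)=g(x(u),x(v))+|t(u)-t(v)|,
\]
which satisfies the triangle inequality. Matching $u$ and $v$ always costs at least $d(u,v)$, so the requests have a perfect matching of total $d$-length at most $\OPT$.

Whenever two unmatched requests have the same position and arrival time, our algorithm matches them on arrival, at no cost, and forgets them. The remaining requests still have a perfect matching of length at most $\OPT$. Indeed, if the removed requests $u,v$ had other partners $u',v'$, we can pair these, as $d(u',v')\le d(u',u)+d(v,v')$.

Let $V$ be the set of requests that are not removed in this way; we may assume $V\neq\emptyset$. Distinct requests of $V$ are at positive distance, and $V$ has a perfect matching $M^*$ of length at most $\OPT$.

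\subsection{Window Decomposition}

For $j\in\mathbb{Z}$, the \emph{walls of level $j$} are the odd multiples of $2^j$, positive or negative. They divide the time axis into the \emph{windows} $[\tau,\tau+2^{j+1})$ of level $j$, one for each wall $\tau$. The \emph{penalty} $p_j(u)$ is the distance from $t(u)$ to the nearest wall of level $j$, so $p_j(u)\le2^j$.

A wall of level $j+1$ is an even multiple of $2^j$, hence at distance at least $2^j$ from every wall of level $j$. Since $d(u,v)\ge|t(u)-t(v)|$, we get
\begin{equation}\label{eq:walls}
p_j(u)+d(u,v)+p_{j+1}(v)\ \ge\ 2^j\qquad\text{for all }u,v\in V,\text{ including }u=v.
\end{equation}

\section{Algorithm}

\subsection{Solving the windows}

For each window of level $j$, take all requests of $V$ that arrive in it, whether or not the algorithm has already matched them. Choose a partial matching $M$ of these requests that minimizes
\begin{equation}\label{eq:window}
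\sum_{uv\in M}d(u,v)\ +\sum_{u\text{ single in }M}p_j(u),
\end{equation}
where \emph{single} means not covered by $M$. Ties are broken by a fixed rule that looks only at this window. Let $M_j$ be the union of these matchings over all windows of level $j$, and let $c_j$ be the sum of their values \eqref{eq:window}.

\subsection{Linking the levels}

We define a multigraph $H$ on $V\times\mathbb{Z}$. The vertex $(u,j)$ is the \emph{copy} of $u$ in \emph{layer} $j$. Each matching $M_j$ contributes the following \emph{edges of level $j$}:
\begin{itemize}
\item For each pair $uv\in M_j$, two \emph{horizontal} edges of length $d(u,v)$. One joins $(u,j-1)$ to $(v,j-1)$, and the other joins $(u,j)$ to $(v,j)$.
\item For each $u$ single in $M_j$, a \emph{vertical} edge of length $2p_j(u)$ joining $(u,j-1)$ to $(u,j)$.
\end{itemize}
Every vertex of layer $j$ thus has exactly two edges, one of level $j$ and one of level $j+1$.

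A \emph{route} between $u$ and $v$ is a two-way infinite path in $H$, one end of which eventually runs down the copies of $u$, and the other down the copies of $v$; see \cref{fig:routes}. Its \emph{height} is the highest layer it visits. If a route $P$ has height $k$, and $z$ is a latest-arriving request with a copy on $P$, then the \emph{due time} of $P$ is
\[
T(P)=t(z)+2^{k+2}.
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.6,yscale=0.8]
\draw[very thick,blue] (1,-1)--(1,1)--(4,1)--(4,-1);
\draw[very thick,orange] (2,-1)--(2,0)--(3,0)--(3,-1);
\foreach \i in {1,2,3,4}{
  \draw[thick,dotted] (\i,-1)--(\i,-1.6);
  \node[below] at (\i,-1.6) {$r_{\i}$};
  \foreach \y in {-1,0,1}{\node[circle,fill,inner sep=1.5pt] at (\i,\y) {};}
}
\foreach \y in {-1,0,1}{\node[left] at (0.7,\y) {layer $\y$};}
\end{tikzpicture}
\caption{The two routes for requests $r_1,\dots,r_4$ arriving at time $0$ at the points $0,5,8,13$ of a line. Here $M_j=\emptyset$ for $j\le0$, $M_1=\{r_2r_3\}$ and $M_2=\{r_1r_2,r_3r_4\}$. The algorithm matches $r_2$ with $r_3$ at time $4$, and $r_1$ with $r_4$ at time $8$.}
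\label{fig:routes}
\end{figure}

\begin{algorithm}[ht]
\caption{\textsc{Window\_Matching}}
\begin{algorithmic}[1]
\State When two unmatched requests share their position and arrival time, match and forget them.
\State When a window ends, minimize \eqref{eq:window} in it and record the resulting edges of $H$.
\State When a route between $u$ and $v$ is fully recorded and due, match $u$ and $v$.
\end{algorithmic}
\end{algorithm}

Although $H$ is infinite, only finitely many windows need solving by any time $t$. A window of level $j$ that contains a request can have ended only if $2^j\le t$. Moreover, a pair $uv\in M_j$ satisfies
\begin{equation}\label{eq:short}
d(u,v)\le p_j(u)+p_j(v)\le2^{j+1},
\end{equation}
since otherwise dropping it would decrease \eqref{eq:window}. So when $2^{j+1}$ is below the smallest distance between the requests of $V$ seen so far, all recorded edges of level $j$ are vertical and can be left implicit.

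\section{Analysis of the algorithm}

We first check that the routes pair up the requests and are known in time. We then bound the weight of a layer from above and the weight of a route from below. Comparing the two gives the competitive ratio.

\subsection{Correctness}

The first lemma is the only place where the matching $M^*$ is used.

\begin{lemma}\label{lem:level}
For every $j\in\mathbb{Z}$, we have $c_j\le\min(\OPT,\ m2^j)$.
\end{lemma}

\begin{proof}
Leaving every request single costs at most $m2^j$. For the other bound, drop from $M^*$ each pair $uv$ whose requests lie in different windows of level $j$. There is a wall between $t(u)$ and $t(v)$, so the new penalties satisfy $p_j(u)+p_j(v)\le|t(u)-t(v)|\le d(u,v)$. This leaves a partial matching in every window, with total value at most $\OPT$.
\end{proof}

\begin{lemma}\label{lem:routes}
The routes are vertex-disjoint, and their ends form a perfect matching of $V$. The algorithm matches the two ends of each route $P$ at time $T(P)$.
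\end{lemma}

\begin{proof}
By \eqref{eq:short}, there is a level $a$ such that $M_j=\emptyset$ for all $j\le a$. Take $b>a$ with $2^b>\OPT+\max_u t(u)$. Every penalty $p_b(u)=2^b-t(u)$ exceeds $\OPT$, so $M_b$ is perfect by \cref{lem:level}, and no edge joins layers $b-1$ and $b$.

In the finite graph induced by layers $a,\dots,b-1$, the vertices of layer $a$ therefore have degree one, and all others have degree two. Its components are cycles, together with paths that pair up the vertices of layer $a$. Below layer $a$ all edges are vertical, so the routes are exactly these paths, extended downward.

Let $P$ have height $k$. An edge of $P$ at a copy of a request $y$ has level at most $k+1$, and is recorded when the window of that level containing $t(y)$ ends. This happens by time $t(y)+2^{k+2}\le T(P)$. So at time $T(P)$, both ends of $P$ have arrived, and the algorithm knows all of $P$ and hence its due time.
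\end{proof}

\subsection{Bounding route weights}

The \emph{weight} of a vertex of $H$ is half the total length of its two edges, and the weight $w(\cdot)$ of a set of vertices or of a path is the sum over its vertices. The edges of level $j$ give weight $c_j$ to each of the layers $j-1$ and $j$. Hence
\begin{equation}\label{eq:layer}
w(\text{layer }j)=c_j+c_{j+1}.
\end{equation}

\begin{lemma}\label{lem:cross}
A route $P$ of height $k$ has weight at least $2^{j+1}$ in every layer $j<k$. In particular, $w(P)\ge2^{k+1}$ and $2^k\le2\,\OPT$.
\end{lemma}

\begin{proof}
Delete from $P$ one vertex of layer $k$, and follow either half from its infinite end. Just before it first climbs above layer $j$, it enters layer $j$ from below at some $(y,j)$, follows zero or more horizontal edges to some $(y',j)$, and leaves upward. By the triangle inequality and \eqref{eq:walls}, this stretch of layer $j$ has weight at least
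\[
p_j(y)+d(y,y')+p_{j+1}(y')\ge2^j.
\]
The two halves are disjoint, which proves the first claim. Summing over $j<k$ gives $w(P)\ge2^{k+1}$. Taking $j=k-1$ gives $2^k\le c_{k-1}+c_k\le2\,\OPT$, by \eqref{eq:layer} and \cref{lem:level}.
\end{proof}

\subsection{Bounding the algorithm's cost}

\begin{theorem}\label{thm:main}
\textsc{Window\_Matching} is a deterministic online algorithm for \mpmd\ with competitiveness $10(\lceil\log m\rceil+4)$. It needs no advance knowledge of the metric space or of $m$.
\end{theorem}

\begin{proof}
The algorithm uses only the arrival times and distances of revealed requests, and it matches all requests by \cref{lem:routes}. It remains to bound its cost.

Let $P$ be a route of height $k$ between $u$ and $v$, and let $z$ be a latest-arriving request with a copy on $P$. The horizontal edges of $P$ lead from $u$ through $z$ to $v$, so $d(u,z)+d(z,v)\le w(P)$. Matching $u$ and $v$ at time $t(z)+2^{k+2}$ therefore costs
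\begin{align*}
g(x(u),x(v))+(t(z)-t(u))+(t(z)-t(v))+2^{k+3}
&\le d(u,z)+d(z,v)+2^{k+3}\\
&\le 5\,w(P),
\end{align*}
where the last step uses $2^{k+1}\le w(P)$ from \cref{lem:cross}.

Let $K$ be the largest height of a route. The routes are disjoint, so by \eqref{eq:layer} the total cost is at most
\[
5\sum_{j\le K}(c_j+c_{j+1})\ \le\ 10\sum_{j\le K+1}c_j.
\]
Set $L=\lceil\log m\rceil$ and apply \cref{lem:level}. Each of the $L+2$ terms with $K-L\le j\le K+1$ is at most $\OPT$. The other terms add up to at most
\[
\sum_{j<K-L}m2^j=m2^{K-L}\le2^K\le2\,\OPT,
\]
again using \cref{lem:cross}. The total cost is thus at most $10(L+4)\,\OPT$.
\end{proof}

Since $10(\lceil\log m\rceil+4)\le80\log^5m$ for all $m\ge2$, this implies the main theorem of \cite{DW26}.

\section{Conclusion}

Logarithmic competitiveness for \mpmd\ follows from two facts about time windows. Cutting an optimal matching at the walls of one level does not increase its cost, and the walls of consecutive levels are far apart. The same argument covers the bipartite problem, as Appendix~\ref{app:bipartite} shows. The gap between $\mathcal{O}(\log m)$ and the lower bound $\Omega(\log m/\log\log m)$ is not narrowed here and, to our knowledge, remains open.

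\appendix
\section{The bipartite case}\label{app:bipartite}

This appendix is not needed for \cref{thm:main}. In the bipartite problem, half of the requests are positive, half are negative, and each pair must contain one of each sign. Kuo \cite{Kuo26} proved a deterministic $\mathcal{O}(\log m)$ ratio for it.

To recover that result, allow only pairs of opposite signs in \cref{sec:metric}, in line~1 of the algorithm and in \eqref{eq:window}. Requests of $V$ with opposite signs are then at positive distance, which is all that our uses of \eqref{eq:short} require. The analysis is unchanged, and we only have to check that the two ends of a route have opposite signs.

Orient vertical edges upward at positive requests and downward at negative ones. For a pair $uv\in M_j$ with $u$ positive, orient its edge in layer $j-1$ from $u$ to $v$, and its edge in layer $j$ from $v$ to $u$. Every vertex of $H$ now has one incoming and one outgoing edge. Each route is therefore a directed path, which comes up the copies of a positive request and goes down the copies of a negative one. The ratio $10(\lceil\log m\rceil+4)$ thus holds in the bipartite case as well.

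\end{document}
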